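\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\title[Conjugacy Length in Free Solvable Groups]{A Short Proof that Conjugacy Length in Free Solvable Groups is Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CLF}{\mathrm{CLF}}
\newcommand{\modulus}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmspecial}{Theorem}

\begin{document}

\begin{abstract}
Sale proved that the conjugacy length function of a free solvable group is at most cubic, by way of the Magnus embedding and an analysis of conjugators in wreath products. We give a short proof which needs only the first homology of a graph and Euler's theorem on circuits. It yields the better bound $\frac34n^2+n$, whatever the rank and derived length. We also show that the quadratic order is sharp.
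\end{abstract}

\maketitle

When two elements of a group are conjugate, one may ask how far it is necessary to look for a conjugator. Let $\Gamma$ be a group with a fixed finite generating set, and write $\modulus{\cdot}$ for word length. The \emph{conjugacy length function} $\CLF_\Gamma(n)$ is the least integer $L$ such that any two conjugate elements $u,v$ with $\modulus{u}+\modulus{v}\leq n$ satisfy $uw=wv$ for some $w$ of length at most $L$. It is, for example, at most linear for hyperbolic groups and quadratic for the integral Heisenberg group. Bridson, Riley and Sale \cite{BRS26} survey these results and many others.

Let $F$ be the free group of rank $r$, and let $F^{(0)}=F$, $F^{(1)}=F'$, $F^{(2)},\ldots$ be its derived series. We are concerned with the \emph{free solvable group} $S_{r,d}=F/F^{(d)}$, generated by the image of a basis of $F$. Its conjugacy problem was solved by Matthews \cite{Matt66} for $d=2$ and by Kargapolov and Remeslennikov \cite{KR66} in general; see also \cite{RS70}. Polynomial time algorithms were given by Vassileva \cite{Vass11} and Ushakov \cite{Usha14}. The main theorem of Sale's paper \cite[Theorem 1]{Sale} states that, for $r,d>1$, the function $\CLF_{S_{r,d}}$ is bounded above by a cubic polynomial. To our knowledge this is the best bound on record. Our aim is to give a simpler proof, and the one we give proves more.

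\begin{thmspecial}\label{thm:main}
For all $r,d>1$ and all $n$,
$$\CLF_{S_{r,d}}(n)\leq \tfrac34 n^2+n.$$
\end{thmspecial}

Sale embeds $S_{r,d}$ in $\Z^r\wr S_{r,d-1}$, describes all conjugators in a wreath product, and estimates their lengths by constructing a travelling salesman's route. He then uses Fox calculus to return to the image of the embedding, excludes an exceptional family of conjugacy classes, and appeals to his theorem that the embedding is bi-Lipschitz. We need none of these steps, and we do not revisit his results on wreath products.

Instead we view an element of $F/N'$, for $N$ normal in $F$, as a flow on the Cayley graph of $F/N$. After cyclically permuting $u$ and $v$ we may assume that a conjugator $z$ lies in $N$. The loop $u^kv^{-k}$ then carries the flow of $z$ minus a translate of that flow. Once $k$ is large enough the two do not overlap. Cancelling the translate leaves a word for $z$ at most $\frac32$ times as long as the loop.

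How large $k$ must be depends on the distortion of cyclic subgroups. For a non-trivial, finitely generated, torsion-free group $G$ put
$$\Delta_G(m)=\sup\{\, j\geq 0 : \modulus{g^j}\leq m \textrm{ for some } g\in G\setminus\{1\}\,\}.$$

\begin{thmspecial}\label{thm:general}
Let $N$ be a proper normal subgroup of $F$ such that $G=F/N$ is torsion-free. Then
$$\CLF_{F/N'}(n)\leq \tfrac32\, n\,\Delta_G(n/2)+n.$$
\end{thmspecial}

The corresponding bound in \cite[Theorem 2.10]{Sale} is $(16n^2+8n)(2\Delta_G(4n)+1)$. Sale closes by asking whether his cubic bound is sharp, and suggests that free metabelian groups might have subquadratic conjugacy length. Theorem \ref{thm:main} and the following result settle both points in the negative.

\begin{thmspecial}\label{thm:lower}
For all $r,d>1$ there is an integer $C$ such that $\CLF_{S_{r,d}}(Cm)\geq \frac14(m^2-1)$ for every $m\geq 1$. Thus $\CLF_{S_{r,d}}$ grows quadratically.
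\end{thmspecial}

Much of what we use has appeared before, although we prove everything that we need. The description of $F/N'$ by flows is the geometric form of Magnus's theorem \cite{Magn39}. It is used, together with Euler circuits, to compute word length in \cite{DLS93,MRUV10}. Ushakov \cite{Usha14} characterised conjugacy in $S_{r,d}$ by flows on the Schreier graph of a cyclic subgroup, and Gul, Sohrabi and Ushakov \cite{GSU} developed this approach for $F/N'$. Lemma \ref{lem:cyclic} combines their point of view with Sale's device of adjusting a conjugator by a power of $u$ \cite[Lemma 1.4]{Sale}. Sale also confines the support of a conjugator along each orbit of a cyclic subgroup \cite[Lemma 1.5]{Sale}, as we do. The new step is the use of the single loop $u^kv^{-k}$ in Lemma \ref{lem:loop}, both to bound the flow of the conjugator and to connect its support.

\vspace{3mm}

Section \ref{sec:general} proves Theorem \ref{thm:general}, and Section \ref{sec:solvable} applies it to free solvable groups. The proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:upper}. The lower bound, on which nothing else depends, is in Section \ref{sec:lower}.

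\section{Groups of the form $F/N'$}\label{sec:general}

\subsection{Flows on Schreier graphs}

Fix a basis $X$ of $F$. Words on $X^{\pm1}$ need not be reduced. We write $\modulus{w}$ for the number of letters in a word $w$, and use the same symbol for a word and for the element of $F$ it represents.

For a subgroup $H\leq F$, the Schreier graph $\Gamma_H$ has the cosets $Hg$ as vertices and, for each $x\in X$, an oriented edge labelled $x$ from $Hg$ to $Hgx$. The \emph{flow} of a path is the integer-valued function on edges which counts forward crossings minus backward crossings. Let $\pi^H_w$ be the flow of the path labelled $w$ that starts at the vertex $H$. Writing $\norm{\cdot}$ for the sum of the absolute values of a flow, we have $\norm{\pi^H_w}\leq\modulus{w}$. The following fact is classical.

\begin{lemma}\label{lem:flows}
For words $u,v$ we have $\pi^H_u=\pi^H_v$ if and only if $uv^{-1}\in H'$.
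\end{lemma}

\begin{proof}
Either condition implies $Hu=Hv$, the first because the boundary of $\pi^H_u$, as a $1$--chain, is $Hu-H$. So we may assume that $uv^{-1}$ labels a loop at $H$, whose flow is $\pi^H_u-\pi^H_v$. Now $H$ is the fundamental group of $\Gamma_H$, and the first homology of a graph is its group of $1$--cycles. Hence the map sending a loop to its flow is the Hurewicz homomorphism, whose kernel is $H'$.
\end{proof}

Now let $N$ be normal in $F$. We write $\bar w$ for the image of $w$ in $G=F/N$, write $u\equiv v$ for equality in $F/N'$, and abbreviate $\pi^N_w$ to $\pi_w$. Thus $u\equiv v$ if and only if $\pi_u=\pi_v$. The graph $\Gamma_N$ is the Cayley graph of $G$, in which the distance from $g$ to $h$ is $\modulus{g^{-1}h}$. Left multiplication gives a free action of $G$ on its edges, and an action on flows by $(g\pi)(ge)=\pi(e)$. Concatenating paths gives
\begin{equation}\label{eq:product}
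\pi_{uv}=\pi_u+\bar u\,\pi_v .
\end{equation}

\subsection{Upper bounds for conjugators}

There are two steps. Lemma \ref{lem:cyclic} moves the conjugator into $N$, and Lemma \ref{lem:loop} bounds the length of a conjugator which lies there.

\begin{lemma}\label{lem:cyclic}
Let $u,v\notin N'$ be words which are conjugate in $F/N'$. Then there are prefixes $p$ of $u$ and $q$ of $v$, and an element $z\in N$, such that
$$(p^{-1}up)\,z\equiv z\,(q^{-1}vq).$$
\end{lemma}

\begin{proof}
Suppose $u\equiv wvw^{-1}$, and let $H=\langle u\rangle N$. Then $u\notin H'$. Indeed, if $u\in N$ then $H'=N'$, and if $u\notin N$ we use that $H'\leq N$, as $H/N$ is cyclic. Since $N'\leq H'$, Lemma \ref{lem:flows} shows that $u$ and $wvw^{-1}$ have the same non-zero flow in $\Gamma_H$.

Both words lie in $H$. The path labelled $wvw^{-1}$ therefore runs out to $Hw$, goes round a loop labelled $v$, and returns the way it came. So the loop labelled $u$ at $H$ and the loop labelled $v$ at $Hw$ have the same non-zero flow, and in particular they meet. This means that $Hp=Hwq$ for some prefixes $p$ of $u$ and $q$ of $v$. As $N$ is normal, we can write $w=u^ipzq^{-1}$ with $i\in\Z$ and $z\in N$. Substituting this in $uw\equiv wv$ and cancelling $u^i$ gives the result.
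\end{proof}

\begin{lemma}\label{lem:loop}
Suppose that $G$ is torsion-free and that $k=\Delta_G(n/2)$ is finite. Let $u,v\notin N$ be words with $\modulus{u}+\modulus{v}\leq n$, and let $z\in N$ satisfy $uz\equiv zv$. Then $z$ is equal in $F/N'$ to a word of length at most $\frac32kn$.
\end{lemma}

\begin{proof}
Put $b=\bar u=\bar v$, an element of infinite order. For $j\geq 0$ the word $u^jv^{-j}$ labels a loop $\lambda_j$ at the identity in $\Gamma_N$, of length at most $jn$. Applying (\ref{eq:product}) to $u^jz\equiv zv^j$ gives
\begin{equation}\label{eq:key}
\pi_z-b^j\pi_z=\pi_{u^j}-\pi_{v^j}=\textrm{the flow of }\lambda_j .
\end{equation}

We claim that $\pi_z$ and $b^k\pi_z$ have disjoint supports. If not, $\pi_z$ is non-zero on both $e$ and $b^ke$ for some edge $e$. Let $s\leq 0$ and $t\geq k$ be the least and the greatest of the finitely many integers $i$ with $\pi_z(b^ie)\neq0$. Then $\pi_z-b\pi_z$ is non-zero on $b^se$ and on $b^{t+1}e$. By (\ref{eq:key}) both edges lie on $\lambda_1$, so their initial vertices, say $g$ and $b^{t+1-s}g$, are at most $n/2$ apart. That is,
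$$\modulus{(g^{-1}bg)^{t+1-s}}\leq n/2 .$$
As $t+1-s>k$, this contradicts the definition of $k$ and proves the claim.

There is thus no cancellation on the left of (\ref{eq:key}) when $j=k$. It follows that $\lambda_k$ crosses every edge in the support of $b^k\pi_z$, and that $\norm{b^k\pi_z}=\norm{\pi_z}\leq\frac12kn$.

Form a directed multigraph by taking one arc for each step of $\lambda_k$, and adding $\modulus{(b^k\pi_z)(e)}$ arcs along each edge $e$, directed according to the sign of $(b^k\pi_z)(e)$. It has at most $\frac32kn$ arcs. It is connected, because the added arcs join vertices of $\lambda_k$. At each vertex as many arcs arrive as leave, because $\lambda_k$ is a loop and $b^k\pi_z$ is the flow of a loop. By Euler's theorem there is a circuit, starting at the identity, which uses every arc exactly once. Its flow in $\Gamma_N$ is $(\pi_z-b^k\pi_z)+b^k\pi_z=\pi_z$, so its label is equal to $z$ in $F/N'$.
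\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $u,v$ be words with $\modulus{u}+\modulus{v}\leq n$ which are conjugate in $F/N'$. We may assume that they are non-trivial in $F/N'$ and that $k=\Delta_G(n/2)$ is finite. Take $p,q,z$ from Lemma \ref{lem:cyclic}, so that $pzq^{-1}$ is a conjugator for $u$ and $v$.

If $u\in N$ then $z$ commutes with $p^{-1}up$ in the abelian group $N/N'$, and we may replace $z$ by the empty word. Otherwise we apply Lemma \ref{lem:loop} to the cyclic permutations of $u$ and $v$ which represent $p^{-1}up$ and $q^{-1}vq$, and replace $z$ by a word of length at most $\frac32kn$. In both cases $\modulus{pzq^{-1}}\leq\frac32kn+n$.
\end{proof}

\section{Free solvable groups}\label{sec:solvable}

\subsection{Distortion and the upper bound}\label{sec:upper}

It remains to bound $\Delta_G$ when $G$ is free solvable. The next lemma is known: see \cite{GSU}, and \cite[Proposition 2.6]{Sale} for a version with an extra factor of $2$.

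\begin{lemma}\label{lem:powers}
If $g\in S_{r,d}$ is non-trivial then $\modulus{g^j}\geq j$ for all $j\geq1$. Hence $S_{r,d}$ is torsion-free and $\Delta_{S_{r,d}}(m)\leq m$.
\end{lemma}

\begin{proof}
Let the word $w$ represent $g$. There is a term $H=F^{(i)}$ of the derived series, with $i<d$, such that $w\in H\setminus H'$. If the word $y$ represents $g^j$ then $yw^{-j}\in F^{(d)}\leq H'$. By Lemma \ref{lem:flows} we have $\pi^H_y=\pi^H_{w^j}=j\pi^H_w$ and $\pi^H_w\neq0$. Therefore $\modulus{y}\geq\norm{\pi^H_y}\geq j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} with $N=F^{(d-1)}$. Then $F/N'=S_{r,d}$, and by Lemma \ref{lem:powers} the group $G=S_{r,d-1}$ is torsion-free with $\Delta_G(n/2)\leq n/2$.
\end{proof}

\subsection{Lower bounds for conjugators}\label{sec:lower}

For the wreath product $A\wr\Z^2$, Sale obtains a quadratic lower bound by comparing lamps lit along a row with lamps lit along a diagonal \cite[Theorem 1.12]{Sale}. We adapt his example by replacing the lamps with unit squares, placed in alternate columns so that their flows cannot cancel. In the free group $F(a,b)$ let $c=aba^{-1}b^{-1}$, and for $m\geq1$ define
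$$u_m=(ca^2)^ma^{-2m}\,b,\qquad v_m=(ca^2b)^m(a^2b)^{-m}\,b .$$
These words have total length $18m+2\leq 20m$.

\begin{prop}\label{prop:metabelian}
The words $u_m$ and $v_m$ are conjugate in $S_{2,2}=F(a,b)/F(a,b)''$, and every conjugator has length at least $\frac14(m^2-1)$.
\end{prop}

\begin{proof}
Take $N=F(a,b)'$, so that $G$ is free abelian on $\alpha=\bar a$ and $\beta=\bar b$. Sums over $i$ will run from $0$ to $m-1$. Since $(cy)^my^{-m}$ is the product of the conjugates $y^icy^{-i}$, we have
$$\pi_{u_m}=\pi_b+\sum_i\alpha^{2i}\pi_c,\qquad \pi_{v_m}=\pi_b+\sum_i\alpha^{2i}\beta^i\pi_c .$$
By (\ref{eq:product}), a word $w$ satisfies $u_mw\equiv wv_m$ if and only if
\begin{equation}\label{eq:conj}
(1-\beta)\pi_w=\pi_{u_m}-\bar w\,\pi_{v_m}.
\end{equation}
One solution is the product, over $0\leq j<i<m$, of the words $a^{2i}b^jcb^{-j}a^{-2i}$.

Let $w$ be any solution, and write $\bar w=\alpha^s\beta^t$. Record the values of a flow on the edges labelled $b$ as a Laurent polynomial in $\alpha$ and $\beta$, in which the coefficient of $g\in G$ is the value on the edge from $g$ to $g\beta$. Then $\pi_b$ gives $1$ and $\pi_c$ gives $\alpha-1$. If $\pi_w$ gives $W$, then (\ref{eq:conj}) implies
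$$(1-\beta)W=1-\alpha^s\beta^t+(\alpha-1)\sum_i\alpha^{2i}(1-\alpha^s\beta^{t+i}).$$
Setting $\beta=1$ gives $(1-\alpha^s)\big(1+(\alpha-1)\sum_i\alpha^{2i}\big)=0$, so $s=0$. For $0\leq i<m$ the coefficient of $\alpha^{2i+1}$ in $W$ is therefore $(1-\beta^{t+i})/(1-\beta)$, which has $\modulus{t+i}$ non-zero terms. Hence
$$\modulus{w}\geq\norm{\pi_w}\geq\sum_i\modulus{t+i}\geq\tfrac14(m^2-1),$$
the last inequality holding because the $t+i$ are $m$ distinct integers.
\end{proof}

To pass to arbitrary rank and derived length, we place these words in the last two layers of the derived series.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $K=F^{(d-2)}$, a non-abelian free group with $F/K''=S_{r,d}$. A maximal tree in $\Gamma_K$ determines a basis of $K$, with one element for each edge outside the tree. A word on $X^{\pm1}$ which lies in $K$ is rewritten in this basis by listing the edges outside the tree that it crosses, so rewriting does not increase its length. Choose two of the basis elements to be $a$ and $b$, and let $\rho:K\to F(a,b)$ be the retraction killing the others.

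By Proposition \ref{prop:metabelian}, $u_m$ and $v_m$ are conjugate in $S_{r,d}$. As words on $X^{\pm1}$ they have total length at most $Cm$, where $C=20\max\{\modulus{a},\modulus{b}\}$.

Let $w$ be any word with $u_mw=wv_m$ in $S_{r,d}$. Both $u_m$ and $v_m$ are equal to $b$ modulo $K'$, so $bw=wb$ in $F/K'$. By (\ref{eq:product}), with $K$ in place of $N$, the element $wK$ of $F/K$ fixes the flow $\pi^K_b$. This flow is non-zero and finitely supported, while $F/K$ is torsion-free by Lemma \ref{lem:powers} and acts freely on edges. Hence $w\in K$. Now $\rho(w)$ is a conjugator for $u_m$ and $v_m$ in $F(a,b)/F(a,b)''$, and its length on $a,b$ is at most $\modulus{w}$. Proposition \ref{prop:metabelian} gives $\modulus{w}\geq\frac14(m^2-1)$.
\end{proof}

\end{document}
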